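\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}

\def\rowpar{\pi_{\textrm{row}}}
\def\colpar{\pi_{\textrm{col}}}
\def\sympar{\pi_{\textrm{sym}}}
\def\A{\mathcal{A}}
\def\HH{\mathcal{H}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\Pf}{Pf}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Every large linear family of Latin squares\\
is evenly divided between the parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of Latin squares is linear if it is defined by linear equations and congruences in the indicator variables of the entries. Cavenagh and Wanless proved that the four parities are asymptotically equinumerous in three such families. We show that in every linear family each parity accounts for a quarter of the members, up to an error of $e^{O(n^2)}\sqrt{L_n}$, where $L_n$ is the number of Latin squares of order $n$. This is best possible apart from the implied constant. We also prove that parities are equinumerous among the completions of any Latin rectangle with at least $42$ missing rows, and settle the corresponding question for symmetric Latin squares.
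\end{abstract}

\noindent\emph{Mathematics subject classification:} 05B15.

\noindent\emph{Keywords:} Latin square; parity; Latin rectangle; one-factorisation; exterior algebra.

\section{Introduction}

Each row, column and symbol of a Latin square determines a permutation. Adding the parities of the permutations of each type gives three bits. These satisfy one linear relation, so the Latin squares of a given order fall into four classes. The Alon--Tarsi conjecture \cite{AT92} predicts that for even orders the classes are never all the same size.

Cavenagh and Wanless \cite{CW16} used row cycles to prove that the classes have asymptotically the same size, and that this remains true for reduced squares and for normalised unipotent squares. Alpoge \cite{Alp17} showed that the numbers of even and odd Latin squares differ by at most $(4/\sqrt e+o(1))^{n^2}\sqrt{L_n}$, where $L_n$ is the number of Latin squares of order $n$. His bound does not cover reduced squares of odd order. More recently, Kwan, Petrova and Sawhney \cite{KPS25} found the limiting joint distribution of the numbers of odd rows, columns and symbols. Greenhill, Kopfov\'a, Kwan and Petrova \cite{GKKP26} showed that each feasible pattern of the $3n$ individual parities has probability $2^{-3n+o(n)}$. These results concern the set of all Latin squares, up to normalisation. We ask how much further that set can be restricted without upsetting the balance between the four classes.

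We take the rows, columns and symbols of a Latin square $L$ to be indexed by $[n]=\{1,\dots,n\}$, and write $L(i,j)$ for the symbol in cell $(i,j)$. Put $x_{ijl}=1$ if $L(i,j)=l$, and $x_{ijl}=0$ otherwise. Fixing $i$, $j$ or $l$ in this array leaves a permutation matrix. The sums modulo $2$ of the parities of the $n$ permutations of each type are denoted by $\rowpar$, $\colpar$ and $\sympar$, respectively. The \emph{parity} of $L$ is $(\rowpar,\colpar,\sympar)$, and $L$ is \emph{even} or \emph{odd} according to $\rowpar+\colpar$. It is known \cite{Jan95,Zap96} that
\begin{equation}\label{e:rel}
\rowpar+\colpar+\sympar\equiv\binom n2\pmod 2.
\end{equation}
The four triples satisfying \eqref{e:rel} are the \emph{admissible} parities.

A \emph{linear family} is the set of Latin squares of order $n$ that satisfy a finite system of conditions of the form
\[
\sum_{i,j,l}a_{ijl}x_{ijl}=b
\qquad\text{or}\qquad
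\sum_{i,j,l}a_{ijl}x_{ijl}\equiv b\pmod m,
\]
with integer coefficients. The coefficients, the moduli and the number of conditions are unrestricted. Examples include the reduced, unipotent, idempotent, diagonal, symmetric and Sudoku squares. Others are the completions of a partial Latin square, the squares avoiding a given array, and the orthogonal mates of a given square. Any intersection of linear families is linear.

Let $\A^p$ be the set of members of $\A$ with parity $p$, and define
\[
\Delta_n=\max_{\A,\,p}\Big|\,|\A^p|-\tfrac14|\A|\,\Big|,
\]
where $\A$ ranges over the linear families of order $n$ and $p$ over the admissible parities. All asymptotics are as $n\to\infty$, and logarithms are natural. Our main result is as follows.

\begin{thrm}\label{t:main}
There is a constant $\gamma>0$ such that, for all sufficiently large $n$,
\[
e^{\gamma n^2}\sqrt{L_n}\;\le\;\Delta_n\;\le\;
e^{(\pi^2/16+o(1))n^2}\sqrt{L_n}.
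\]
\end{thrm}

Here $e^{\pi^2/16}\approx1.853$, whereas Alpoge's constant is $4/\sqrt e\approx2.426$. The four parities are thus asymptotically equinumerous in every linear family with at least $1.86^{n^2}\sqrt{L_n}$ members. The three families in \cite{CW16} each have at least $L_n/(n!\,(n-1)!)$ members, so we recover the main theorem of that paper with relative error at most $L_n^{-1/2+o(1)}$, for odd and even orders alike.

The exponent $1/2$ in this threshold cannot be lowered. Indeed, $L_n=((1+o(1))n/e^2)^{n^2}$ by \cite[Ch.~17]{vLW01}, while for even $n$ the graph $K_n$ has at least $((1+o(1))n/e^2)^{n^2/2}$ one-factorisations \cite{FJS20}. These encode symmetric Latin squares of orders $n$ and $n-1$. Hence the symmetric squares form a linear family with at least $e^{-o(n^2)}\sqrt{L_n}$ members. They satisfy $\rowpar=\colpar$, so two admissible parities do not occur among them.

When the conditions prescribe entire rows, much smaller families are still evenly divided.

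\begin{thrm}\label{t:rect}
Let $42\le d\le n$. Among the completions of any $(n-d)\times n$ Latin rectangle to a Latin square, the proportion with a given admissible parity differs from $1/4$ by at most
\[
\big(d^{3d/2}/d!^2\big)^n<0.94^n.
\]
\end{thrm}

Cavenagh and Wanless \cite{CW16} noted that their method does not reach symmetric Latin squares, whose parities disconnect the switching graphs of \cite{KMOW14}. We show that the two parities available to symmetric squares are also balanced.

\begin{thrm}\label{t:sym}
In any linear family of symmetric Latin squares of order $n$ with a common main diagonal, the numbers of squares with $\rowpar=0$ and with $\rowpar=1$ differ by at most $n^{n(n-1)/4}$.
\end{thrm}

There are at most $n^n$ diagonals, so the two parities are asymptotically equinumerous among all symmetric Latin squares. For even $n$ the same holds among the reduced unipotent symmetric squares, which correspond to the one-factorisations of $K_n$.

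Several of our tools come from earlier work. Expressing a signed count as a coefficient in a power of the determinant is the starting point of \cite{Alp17}, and multilinear algebra was applied to the Alon--Tarsi conjecture in \cite{HR94}. Bounding an operator by means of anticommutation relations is a standard device in the study of fermions, and Djokic \cite{Djo13} used it to bound signed counts of permutations.

\section{Parities are equinumerous in linear families}\label{s:upper}

A \emph{weighting} is an array $w=(w_{ijl})$ of complex numbers. It is \emph{unimodular} if every $|w_{ijl}|=1$. Put
\[
w(L)=\prod_{i,j}w_{i,j,L(i,j)},\qquad
S(w)=\sum_L(-1)^{\sympar}\,w(L),
\]
where the sum is over all Latin squares of order $n$. Permuting the roles of rows, columns and symbols permutes $\rowpar$, $\colpar$ and $\sympar$. Every bound on $S(w)$ therefore has a counterpart for each of the other two signs. By \eqref{e:rel}, the indicator function of the admissible parity $(p_1,p_2,p_3)$ is
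\begin{equation}\label{e:ind}
\tfrac14\big(1+(-1)^{p_1+\rowpar}+(-1)^{p_2+\colpar}+(-1)^{p_3+\sympar}\big).
\end{equation}
We first reduce Theorem~\ref{t:main} to a statement about weightings.

\begin{lemma}\label{l:fourier}
The indicator function of a linear family is an average of functions $L\mapsto\zeta w(L)$, where $|\zeta|=1$ and $w$ is unimodular. Moreover,
\[
\tfrac18\max_{w_{ijl}=\pm1}|S(w)|\le\Delta_n\le
\tfrac34\max_{|w_{ijl}|=1}|S(w)|.
\]
\end{lemma}

\begin{proof}
As there are finitely many squares, each equation can be replaced by a congruence to a large modulus. The indicator function of a congruence is
\[
\frac1m\sum_{y=0}^{m-1}\omega^{y(\sum a_{ijl}x_{ijl}-b)},
\]
where $\omega$ is a primitive $m$th root of unity. This is an average of the stated kind, and so is any product of such averages. The upper bound now follows from \eqref{e:ind}.

If every $w_{ijl}=\pm1$, then $\A_\pm=\{L:w(L)=\pm1\}$ are linear families, each defined by one congruence modulo $2$. Exactly two admissible parities have $p_3=0$. So $S(w)$ is a signed sum of the eight numbers $|\A_\pm^p|-|\A_\pm|/4$, which gives the lower bound.
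\end{proof}

A simple estimate already gives the right power of $n$.

\begin{lemma}\label{l:had}
Every weighting satisfies $|S(w)|\le\prod_{j,l}\big(\sum_i|w_{ijl}|^2\big)^{1/2}$.
\end{lemma}

\begin{proof}
The number $S(w)$ is the coefficient of $\prod_{i,j}z_{ij}$ in $\prod_l\det(w_{ijl}z_{ij})_{i,j}$. By Cauchy's estimate, $|S(w)|$ is at most the maximum modulus of this polynomial subject to every $|z_{ij}|=1$. Now apply Hadamard's inequality to each determinant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rect}]
Put $w_{ijl}=1$ if the rectangle has symbol $l$ in cell $(i,j)$, or if $i>n-d$ and $l$ is missing from column $j$ of the rectangle. Put $w_{ijl}=0$ otherwise. Then $w(L)$ is the indicator function of the completions. In each of the three directions, $dn$ lines of $w$ have sum $d$ and the others have sum $1$. By Lemma~\ref{l:had}, each of the three signs has a sum over the completions of absolute value at most $d^{dn/2}$.

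Schrijver \cite{Sch98} proved that a $k$-regular bipartite graph on $2n$ vertices has at least $((k-1)^{k-1}/k^{k-2})^n$ perfect matchings. Multiplying over $1\le k\le d$ shows that there are at least $(d!^2/d^d)^n$ completions. By \eqref{e:ind}, each proportion is within $\beta_d^n$ of $1/4$, where $\beta_d=d^{3d/2}/d!^2$. Finally, $\log\beta_{42}=63\log42-2\log42!<-0.07$, and $\beta_{d+1}/\beta_d<e^{3/2}/\sqrt{d+1}<1$ for $d\ge42$.
\end{proof}

For symmetric squares we use Pfaffians in place of determinants.

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Let $L$ be a symmetric square with the given diagonal, and put $I_l=\{i:L(i,i)\ne l\}$. The off-diagonal occurrences of $l$ form a perfect matching $M_l$ on $I_l$. Take anticommuting variables $\eta_{il}$ for $i\in I_l$, and consider
\[
\prod_{i<j}\eta_{i,L(i,j)}\,\eta_{j,L(j,i)}.
\]
If we collect the pairs of factors by symbol and then sort the variables, we obtain the product of the Pfaffian signs of the $M_l$. If we instead collect the factors by their first index and then sort, we obtain $(-1)^{\rowpar}$ times a sign that depends only on the diagonal. So $(-1)^{\rowpar}$ agrees with the product of the Pfaffian signs, up to a sign that depends only on the diagonal.

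Let $w$ be unimodular, and let $A_l$ be the skew-symmetric matrix indexed by $I_l$ with entries $w_{ijl}w_{jil}z_{ij}$ for $i<j$. Up to a factor of modulus $1$, the sum of $(-1)^{\rowpar}w(L)$ over all symmetric squares with our diagonal is the coefficient of $\prod_{i<j}z_{ij}$ in $\prod_l\Pf A_l$. When every $|z_{ij}|=1$, Hadamard's inequality gives $|\Pf A_l|=|\det A_l|^{1/2}\le n^{|I_l|/4}$. Since $\sum_l|I_l|=n(n-1)$, the result follows from Cauchy's estimate and the first part of Lemma~\ref{l:fourier}.
\end{proof}

Both bounds in Theorem~\ref{t:main} will come from building a square one row at a time inside an exterior algebra. Let $\Lambda_t=\bigoplus_r\Lambda_t^r$ be the exterior algebra of $\C^t$, with its usual orthonormal basis $\{e_K:K\subseteq[t]\}$. If $\epsilon_l$ denotes left multiplication by $e_l$, then
\[
\epsilon_l\epsilon_h+\epsilon_h\epsilon_l=0,\qquad
\epsilon_l\epsilon_h^*+\epsilon_h^*\epsilon_l=\delta_{lh}.
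\]
On $\Lambda_t^r$ we have $\sum_l\epsilon_l\epsilon_l^*=r$ and $\sum_l\epsilon_l^*\epsilon_l=t-r$.

Let $\HH_t=\Lambda_t^{\otimes n}$ and $\mathbf 1=1\otimes\dots\otimes1$. Let $c_{jl}$ act as $\epsilon_l$ on the $j$th factor, so that it records placing symbol $l$ in column $j$. Our tensor products are ordinary ones, and operators on different factors commute. For $J\subseteq[n]$ and $K\subseteq[t]$ with $|J|=|K|$, put
\[
D_{J,K}=\det(c_{jl})_{j\in J,\,l\in K}.
\]
This is well defined because the factors in each term commute. For the rest of this section $t=n$ and $D=D_{[n],[n]}$.

\begin{lemma}\label{l:norm}
If $0\le r<n$ and $v\in(\Lambda_n^r)^{\otimes n}$, then
\[
\|Dv\|^2\le\|v\|^2\prod_{k=0}^{n-1}\frac{(n-k)(n-r)+k(r+2)}{n}.
\]
\end{lemma}

\begin{proof}
We work in $\Lambda_n\otimes\Lambda_n\otimes\HH_n$. Let $a_l$ act as $\epsilon_l$ on the first factor, and let $b_j$ act as $\epsilon_j$ on the second. Define
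\[
X_l=\sum_jb_jc_{jl},\qquad B_j=\sum_la_lc_{jl},\qquad
T=\sum_la_lX_l=\sum_jb_jB_j.
\]
The operators $a_lb_jc_{jl}$ commute with one another, and the product of two of them vanishes if they have the same $j$ or the same $l$. Hence
\[
\psi_k:=\frac{T^k}{k!}(1\otimes1\otimes v)
=\sum_{|J|=|K|=k}e_K\otimes e_J\otimes D_{J,K}v.
\]
Put $\sigma_k=\|\psi_k\|^2$, so that $\sigma_0=\|v\|^2$ and $\sigma_n=\|Dv\|^2$. Fix $k<n$ and abbreviate $\langle\psi_k,M\psi_k\rangle$ to $\langle M\rangle$.

The $X_l$ anticommute, so $X_lT=-TX_l$. Together with $a_l^*T=X_l-Ta_l^*$, this gives $a_l^*\psi_{k+1}=X_l\psi_k$. Separating the terms of $T^{k+1}$ that involve $b_jB_j$ gives $b_j^*\psi_{k+1}=B_jb_j^*b_j\psi_k$. It follows that
\begin{equation}\label{e:next}
\sum_l\langle X_l^*X_l\rangle
=\sum_j\langle b_j^*b_jB_j^*B_j\rangle=(k+1)\sigma_{k+1},
\qquad \langle T^*T\rangle=(k+1)^2\sigma_{k+1}.
\end{equation}

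In the anticommutator of $X_h$ and $X_l^*$, the terms involving two different columns cancel. Thus
\[
G_{hl}:=X_hX_l^*+X_l^*X_h
=\sum_j\big(b_jb_j^*\,c_{jh}c_{jl}^*+b_j^*b_j\,c_{jl}^*c_{jh}\big).
\]
In the term of $\psi_k$ indexed by $J$ and $K$, the columns in $J$ have degree $r+1$ and the others have degree $r$. Therefore
\[
\sum_{l,h}\langle a_l^*a_lG_{hh}\rangle
=(n-k)\big(k(r+1)+(n-k)(n-r)\big)\sigma_k.
\]
Using $c_{jh}c_{jl}^*=\delta_{lh}-c_{jl}^*c_{jh}$ and \eqref{e:next}, we also have
\begin{align*}
\sum_{l,h}\langle a_l^*a_hG_{hl}\rangle
&=\sum_j\big\langle b_jb_j^*(n-k-B_j^*B_j)+b_j^*b_jB_j^*B_j\big\rangle\\
&\le k(n-k)\sigma_k+(k+1)\sigma_{k+1}.
\end{align*}
We now expand a sum of squares and apply \eqref{e:next} again:
\begin{align*}
0&\le\tfrac12\sum_{l,h}\|(a_lX_h^*+a_hX_l^*)\psi_k\|^2
=\sum_{l,h}\langle a_l^*a_lX_hX_h^*+a_l^*a_hX_hX_l^*\rangle\\
&=\sum_{l,h}\langle a_l^*a_lG_{hh}+a_l^*a_hG_{hl}\rangle
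-(n-k)(k+1)\sigma_{k+1}-(k+1)^2\sigma_{k+1}\\
&\le(n-k)\big((n-k)(n-r)+k(r+2)\big)\sigma_k-n(k+1)\sigma_{k+1}.
\end{align*}
Iterating this inequality proves the lemma, since $\prod_{k=0}^{n-1}(n-k)/(k+1)=1$.
\end{proof}

We can now prove the upper bound in Theorem~\ref{t:main}. Let $w$ be unimodular and put $D^{(i)}=\det(w_{ijl}c_{jl})_{j,l}$. This operator is conjugate to $D$ by the unitary map induced by $e_l\mapsto w_{ijl}e_l$ in each column $j$. So it also satisfies Lemma~\ref{l:norm}. Expanding the determinants gives
\[
D^{(1)}\cdots D^{(n)}\mathbf 1
=\sum_L(-1)^{\rowpar+\colpar}w(L)\,e_{[n]}^{\otimes n}
=\pm S(w)\,e_{[n]}^{\otimes n},
\]
by \eqref{e:rel}. Lemmas~\ref{l:fourier} and~\ref{l:norm} now show that, for every $n$,
\begin{equation}\label{e:explicit}
\Delta_n\le\frac34\,n^{n^2/2}\prod_{r,k=0}^{n-1}
\left(\Big(1-\frac kn\Big)\Big(1-\frac rn\Big)+\frac kn\cdot\frac{r+2}n\right)^{1/2}.
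\end{equation}
The expression in the large brackets lies between $\min\{1-r/n,(r+2)/n\}$ and $2$. By dominated convergence, the average of its logarithm tends to
\begin{align*}
\int_0^1\!\!\int_0^1\log\big((1-x)(1-y)+xy\big)\,dx\,dy
&=\frac14\int_{-1}^1\!\int_{-1}^1\log\frac{1+xy}2\,dx\,dy\\
&=-\log2-\sum_{m\ge1}\frac1{2m(2m+1)^2}=\frac{\pi^2}8-2.
\end{align*}
Since $L_n=((1+o(1))n/e^2)^{n^2}$, the right side of \eqref{e:explicit} is $e^{(\pi^2/16+o(1))n^2}\sqrt{L_n}$.

\section{The exponential factor cannot be removed}\label{s:lower}

Independent random signs $w_{ijl}$ give $\E\,S(w)^2=L_n$. To do better, we will set $w_{ijl}=1$ on the first $t$ symbols in all but the last $10t$ rows, where $t$ is a small multiple of $n$. We need to show that the different arrangements of these symbols reinforce one another on average.

We work in $\Lambda_t\otimes\HH_t$, where the first factor holds the symbols still to be placed in the current row. Let $a_l$ act as $\epsilon_l$ on that factor, and put
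\[
C_j=\sum_{l=1}^ta_l^*c_{jl}.
\]
This operator moves one symbol into column $j$. We have $C_iC_j=-C_jC_i$ for $i\ne j$, but $C_j^2$ need not vanish. The group $\GL_t(\C)$ acts simultaneously on all the factors, and each $C_j$ commutes with this action.

\begin{lemma}\label{l:casimir}
Let $0\le k<t$ and $\psi\in\Lambda_t^{t-k}\otimes\HH_t$.
\begin{itemize}
\item[(i)] For every $A\subseteq[n]$ we have $\sum_{j\in A}\|C_j\psi\|^2\le(t-k)(|A|+k)\|\psi\|^2$.
\item[(ii)] If $g\psi=\det(g)^{r+1}\psi$ for all $g\in\GL_t(\C)$, then $\sum_{j=1}^n\|C_j\psi\|^2=(t-k)(n-r+k)\|\psi\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $u=t-k$. On $\Lambda_t^u\otimes\HH_t$ we have $\sum_{j\in A}C_j^*C_j=u|A|-\Omega$, where
\[
\Omega=\sum_{l,h}a_ha_l^*\sum_{j\in A}c_{jl}c_{jh}^*.
\]
We use three standard facts about representations of $\GL_t(\C)$ (see \cite{FH91}). First, the tensor product of the columns in $A$ is a sum of irreducible modules $W_\lambda$ with $\lambda_1\ge\dots\ge\lambda_t\ge0$. Second, by Pieri's rule, $\Lambda_t^u\otimes W_\lambda$ is the sum of the $W_{\lambda+1_I}$, over the $u$-subsets $I\subseteq[t]$ for which $\lambda+1_I$ is weakly decreasing. Third, the Casimir element $\sum_{l,h}E_{hl}E_{lh}$ acts on $W_\lambda$ as the scalar $\sum_i\lambda_i(\lambda_i+t+1-2i)$.

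The matrix unit $E_{lh}$ acts on $\Lambda_t$ as $\epsilon_l\epsilon_h^*$. So $2\Omega$ is the Casimir operator of $\Lambda_t^u\otimes W_\lambda$ minus those of its two factors. Hence $\Omega$ acts on the summand $W_{\lambda+1_I}$ as
\[
\sum_{i\in I}(\lambda_i-i)+\frac{u(u+1)}2.
\]
This is at least $-uk$, and $\Omega$ is self-adjoint, which proves (i). In (ii) we have $A=[n]$ and $\lambda+1_I=(r+1,\dots,r+1)$. This forces $I=\{k+1,\dots,t\}$ and $\lambda_i=r$ for $i\in I$, so the eigenvalue is $u(r-k)$.
\end{proof}

Write $D_J=D_{J,[t]}$. For a sequence $\mathbf J=(J_1,\dots,J_r)$ of $t$-subsets of $[n]$, define
\[
v_{\mathbf J}=D_{J_r}\cdots D_{J_1}\mathbf 1,\qquad
N_j=t-|\{i:j\in J_i\}|,\qquad
V(\mathbf J)=\sum_jN_j(N_j-1)\ge0.
\]
Thus $N_j$ counts the symbols of $[t]$ missing from column $j$. If several symbols could share a cell, then Lemma~\ref{l:casimir}(ii) would give the exact effect of adding a row, in the same form as the identity in \cite[Thm~2]{Alp17}. The next lemma bounds the cost of forbidding shared cells. We include $V$ to control how evenly the columns fill up.

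\begin{lemma}\label{l:row}
Let $t\ge100$ and $s=n-r\ge10t$. For every sequence $\mathbf J$ of length $r$,
\[
\sum_{|J|=t}\|D_Jv_{\mathbf J}\|^2\,e^{-5V(\mathbf J,J)/s}
\ge s^t\,e^{t^2/(5s)}\,\|v_{\mathbf J}\|^2\,e^{-5V(\mathbf J)/(s+1)}.
\]
\end{lemma}

\begin{proof}
Write $v=v_{\mathbf J}$ and $V=V(\mathbf J)$, and assume that $v\ne0$. Since $gD_Jg^{-1}=\det(g)D_J$, the vector $\phi=e_{[t]}\otimes v$ satisfies $g\phi=\det(g)^{r+1}\phi$. So do its images under products of the $C_j$. By Lemma~\ref{l:casimir}(ii), there is a random sequence $j_1,\dots,j_t$ of columns whose initial segments have distribution
\[
\Pr(j_1,\dots,j_k)=
\frac{\|C_{j_k}\cdots C_{j_1}\phi\|^2}{\|v\|^2\prod_{i=0}^{k-1}(t-i)(s+i)}.
\]
The sequence is exchangeable, because distinct $C_j$ anticommute.

If the $t$ terms are distinct and form the set $J$, then $C_{j_t}\cdots C_{j_1}\phi=\pm1\otimes D_Jv$. Also $V(\mathbf J,J)=V-2f(J)$, where $f(J)=\sum_{j\in J}(N_j-1)$. The sum in the lemma therefore equals
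\begin{equation}\label{e:Q}
s(s+1)\cdots(s+t-1)\,\|v\|^2e^{-5V/s}\,Q,
\end{equation}
where
\[
Q=\E\Big[\mathbf 1\{j_1,\dots,j_t\text{ distinct}\}\,
e^{10f(\{j_1,\dots,j_t\})/s}\Big].
\]

Let $\alpha_j$ be the number of terms equal to $j$. Direct calculation gives $\|C_j\phi\|^2=N_j\|v\|^2$ and $\|C_j^2\phi\|^2=2N_j(N_j-1)\|v\|^2$. By exchangeability,
\[
\E\,\alpha_j=\frac{N_j}s,\qquad
\E\binom{\alpha_j}2=\frac{N_j(N_j-1)}{s(s+1)}.
\]
In particular, only columns with $N_j\ge1$ occur, and adding such a column to a set does not decrease $f$. Call an index $i$ a \emph{repeat} if $j_i$ equals an earlier term. Let $Y$ be the number of repeats and put $Z=\{j_1,\dots,j_t\}$. We have $Y\le\sum_j\binom{\alpha_j}2$ and $\Pr(j\in Z)\ge\E\,\alpha_j-\E\binom{\alpha_j}2\ge0.9N_j/s$. Hence
\begin{equation}\label{e:moments}
\E\,Y\le V/s^2,\qquad \E f(Z)\ge0.9V/s.
\end{equation}

Given distinct values of $j_1,\dots,j_k$, Lemma~\ref{l:casimir}(i) shows that $k+1$ is a repeat with probability at most $2k/(s+k)$. So $j_{k+1}$ is new with probability at least $\rho=(s-t)/(s+t)$. It follows that
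\[
Q\ge\rho^{t-|I|}\,\E\Big[\mathbf 1\{(j_i)_{i\in I}\text{ distinct}\}\,
e^{10f(\{j_i:i\in I\})/s}\Big]
\]
whenever $I$ is an initial segment of $[t]$. By exchangeability this holds for every $I\subseteq[t]$.

We average over a random set $I$ that contains each index independently with probability $0.9$. Given $j_1,\dots,j_t$, the probability that $I$ contains no repeat is $10^{-Y}$. Conditional also on that event, the terms indexed by $I$ are distinct, $t-|I|$ has mean at most $Y+t/10$, and $f(\{j_i:i\in I\})$ has mean $0.9f(Z)$. Applying Jensen's inequality first to $I$ and then to the sequence, we obtain
\[
\log Q\ge-(\log10)\,\E\,Y+(\E\,Y+t/10)\log\rho+\frac9s\,\E f(Z).
\]
Now $-\log\rho\le2t/(s-t)\le2.3t/s\le0.23$ and $\log10+0.23<3$. So \eqref{e:moments} gives
\[
\log Q\ge5V/s^2-0.23t^2/s.
\]
Finally,
\[
\log\frac{s(s+1)\cdots(s+t-1)}{s^t}\ge\frac{t(t-1)}{2(s+t)}\ge\frac{0.45t^2}s.
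\]
The lemma follows on substituting these bounds into \eqref{e:Q} and using $1/s-1/s^2\le1/(s+1)$.
\end{proof}

From now on $n$ is large, $t=\lfloor e^{-50}n/10\rfloor$, $q=10t$ and $r=n-q$. The empty sequence has $V=nt(t-1)$. Applying Lemma~\ref{l:row} for $s=n,n-1,\dots,q+1$ gives
\begin{equation}\label{e:gain}
\sum_{\mathbf J}\|v_{\mathbf J}\|^2
\ge\Big(\frac{n!}{q!}\Big)^t\exp\Big(-5t^2+\frac{t^2}5\sum_{s=q+1}^n\frac1s\Big)
=\Big(\frac{n!}{q!}\Big)^te^{(5+o(1))t^2},
\end{equation}
where the sum is over sequences of length $r$.

By a \emph{core} we mean a partial Latin square of order $n$ in which each of the first $r$ rows contains exactly the symbols in $[t]$, and the last $q$ rows are empty. Every Latin square contains a unique core.

\begin{lemma}\label{l:complete}
Every core has at least $L_n(q!/n!)^te^{-(2+o(1))t^2}$ completions.
\end{lemma}

\begin{proof}
We first place the symbols $1,\dots,t$ in the last $q$ rows, one symbol at a time. Each symbol is missing from $q$ columns. So we need a permutation of a $q\times q$ array that avoids the filled cells, of which there are fewer than $t$ in each row and column.

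Forbid the filled cells one at a time. Suppose that a permutation avoids the cells forbidden so far, but uses the next one, $(i,j)$. It has at least $q-2t=8t$ cells $(i',j')$ for which $(i,j')$ and $(i',j)$ are both empty. Exchanging $(i,j),(i',j')$ for those two cells gives a permutation that also avoids $(i,j)$, and no permutation arises twice in this way. Hence each symbol can be placed in at least $q!\,(1+1/(8t))^{-qt}\ge q!\,e^{-2t}$ ways.

For the other symbols we use the van der Waerden and Br\`egman bounds \cite[Chs~11--12]{vLW01}. They say that a simple $d$-regular bipartite graph on $2n$ vertices has between $n!\,(d/n)^n$ and $d!^{n/d}$ perfect matchings. Put $P=\prod_{d=1}^{n-t}(d/e)^n$. By the lower bound, the core has at least $q!^te^{-2t^2}P$ completions. By the upper bound and the inequality $d!\le ed(d/e)^d$,
\[
L_n\le n!^t\prod_{d=1}^{n-t}d!^{n/d}\le n!^t\,P\,e^{O(n\log^2n)}.
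\]
The result follows because $n\log^2n=o(t^2)$.
\end{proof}

It remains to deduce the lower bound in Theorem~\ref{t:main}. Put $w_{ijl}=1$ when $i\le r$ and $l\le t$, and let all other $w_{ijl}$ be independent uniform signs. Call two Latin squares equivalent if deleting their cores leaves the same partial square. Then $\E\,w(L)w(L')$ is $1$ if $L$ and $L'$ are equivalent, and is $0$ otherwise. By \eqref{e:rel},
\[
\E\,S(w)^2=\sum_{\mathcal C}\Big(\sum_{L\in\mathcal C}(-1)^{\rowpar+\colpar}\Big)^2,
\]
where $\mathcal C$ runs over the equivalence classes.

Say that a core has \emph{type} $(\mathbf J,\mathbf K)$ if row $i$ occupies the columns in $J_i$ and column $j$ contains the symbols in $K_j$, for all $i\le r$ and $j\le n$. The class of $L$ is obtained by replacing the core of $L$ by each core of the same type. Such a replacement permutes the core entries within each row and within each column. The resulting change in $(-1)^{\rowpar+\colpar}$ is the product of the signs of these permutations. The same signs arise when $v_{\mathbf J}$ is expanded, from the determinants and the exterior products respectively. Hence the inner sum above is, up to sign, the coefficient of $e_{K_1}\otimes\dots\otimes e_{K_n}$ in $v_{\mathbf J}$.

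If that coefficient is non-zero, then a core of type $(\mathbf J,\mathbf K)$ exists, and its completions correspond bijectively to the classes of that type. So Lemma~\ref{l:complete} and \eqref{e:gain} give
\[
\E\,S(w)^2\ge L_n\Big(\frac{q!}{n!}\Big)^te^{-(2+o(1))t^2}
\sum_{\mathbf J}\|v_{\mathbf J}\|^2\ge L_n\,e^{(3+o(1))t^2}.
\]
By Lemma~\ref{l:fourier} we have $\Delta_n\ge e^{(3/2+o(1))t^2}\sqrt{L_n}$. This completes the proof of Theorem~\ref{t:main}, with $\gamma=e^{-100}/100$.

\section{Concluding comments}

We have shown that $\log(\Delta_n/\sqrt{L_n})$ has order exactly $n^2$, but we have not determined the constant. No attempt was made to optimise $\gamma$, and we do not expect $\pi^2/16$ to be sharp. The family that gives the lower bound is defined by a single congruence modulo $2$. It is chosen at random, so it tells us nothing about the Alon--Tarsi conjecture, which concerns the family with no conditions.

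A related problem is to find the exact size beyond which a linear family must be evenly divided. We have placed it between $e^{-o(n^2)}\sqrt{L_n}$ and $e^{(\pi^2/16+o(1))n^2}\sqrt{L_n}$. Section~\ref{s:lower} gives a large absolute error but need not give a large relative error, so the symmetric squares may yet be extremal for this problem.

Some lower bound on $d$ is needed in Theorem~\ref{t:rect}. Suppose that $4$ divides $n$. Take an $(n-4)\times n$ Latin rectangle in which, for each $i$, the columns $4i-3,\dots,4i$ all miss the symbols $4i-3,\dots,4i$. Such a rectangle exists because regular bipartite graphs have one-factorisations. It is completed by inserting $n/4$ Latin squares of order $4$. Every Latin square of order $4$ has parity $(0,0,0)$, so all the completions have the same parity. We do not know whether the parities must be asymptotically equinumerous when $5\le d\le41$.

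\end{document}
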